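\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rar}{\rightarrow}
\newcommand{\compl}{\mathbb C}
\newcommand{\cale}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\Q}{\mathrm Q}
\newcommand{\dif}{\mathcal D\mathrm{iff}}
\newcommand{\difdt}{\mathcal D\mathrm{iff}^{\bullet}}
\newcommand{\diffdt}{\mathrm{Diff}^{\bullet}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tr}{\mathrm{tr}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\REnd}{REnd}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\thick}{thick}

\newtheorem{thm}{Theorem}
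\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\title{The Feigin-Losev-Shoikhet integral formula\\ over an arbitrary ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feigin, Losev and Shoikhet attach a Hochschild cocycle to the dg-algebra of differential operators on a vector bundle $\cale$ over a compact complex manifold $X$. Their integral conjecture says that this cocycle is integration over $X$, whatever $\cale$ is.

We prove such a formula, together with its cyclic analogue, for every perfect complex on every proper scheme over every commutative ring, assuming only that supertraces are defined. The scheme may be singular, and the characteristic may be positive or mixed. The integral lives on infinitesimal homology, and in the smooth case it is Grothendieck's trace. Once a generator is added to $\cale$, no completion of Hochschild homology is needed, so the original cocycle constructs the integral.

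For a compact complex manifold we determine the $\cale$ for which the completion can be dropped. Such an $\cale$ exists if and only if the manifold is Moishezon.
\end{abstract}

\section{Introduction}

Let $\cale$ be a nonzero holomorphic vector bundle on a connected compact complex manifold $X$ of dimension $n\geq 1$. Write $\dif(\cale)$ for its sheaf of holomorphic differential operators and $\diffdt(\cale)$ for the Dolbeault dg-algebra of that sheaf. In [FLS] the supertrace of a differential operator on $H^\bullet(X,\cale)$ is extended to a functional
$$\tr_{\cale}:\HH_0(\diffdt(\cale))\rar\compl .$$
There are also maps
$$\HH_j(\diffdt(\cale))\xrightarrow{\ \vartheta_\cale\ }\widehat{\HH}_j(\dif(\cale))\xrightarrow{\ \beta_\cale\ }H^{2n-j}(X,\compl),$$
where the middle term is completed Hochschild homology and $\beta_\cale$ is the isomorphism of [Bryl]. The integral conjecture says that $\tr_\cale$ gives rise to a functional $I_\cale$ on $H^{2n}(X,\compl)$ which equals $\int_X$.

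The case $\chi(\cale)\neq0$ is treated in [FLS]. The main theorem of Ramadoss [Ram1] states that $I_\cale$ does not depend on $\cale$. It is used there to deduce the conjecture for smooth proper schemes over $\compl$, and it comes with a cyclic analogue. The sequel [Ram2] treats all compact complex manifolds. For global holomorphic differential operators the resulting supertrace formula was proved by Engeli and Felder [EnFe]; see also [S-S].

The statement needs some care. If $H^\bullet(X,\cale)=0$, as for $\cO(-1)$ on $\mathbb P^1$, then $\tr_\cale$ vanishes identically. So does the formula by which [Ram1] and [Ram2] extend it to the completion, and hence that formula cannot give $\int_X$ for every $\cale$. (The heat kernel bound used in Section 3.2 of [Ram1] holds only for times bounded away from zero.) We use no results of these two papers. We read the conjecture as the assertion that there is a \emph{unique} functional $I$ with
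$$\tr_\cale=I\circ\beta_\cale\circ\vartheta_\cale\qquad\text{for all }\cale,$$
and that $I=\int_X$. We shall prove this with no smoothness assumption and over any ground ring.

\medskip

Let $k$ be a commutative ring and $X$ a proper $k$-scheme. Our only hypothesis is the one that makes supertraces meaningful:
\begin{equation}\label{hyp}
R\Gamma(X,\cale)\text{ is perfect over $k$ for every perfect complex $\cale$ on }X.\tag{H}
\end{equation}
It holds if $X$ is flat and finitely presented. It holds for every proper $X$ if $k$ is regular noetherian, for instance a field or $\mathbb Z$.

In Section 3 we attach to a perfect complex $\cale$ a sheaf of dg-algebras $\difdt(\cale)$ of derived differential operators, with global sections $\diffdt(\cale)$. If $\cale$ is a vector bundle, Grothendieck's sheaf of differential operators $\dif(\cale)$ maps to $\difdt(\cale)$. This map is a quasi-isomorphism when $X$ is smooth. The action on $R\Gamma(X,\cale)$ gives $\tr_\cale$. Sheafifying the Hochschild complex gives the completed complex $\widehat{\HH}(\difdt(\cale))$ and the map $\vartheta_\cale$.

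The groups $H^{2n-j}(X,\compl)$ are replaced by the homology groups $H_j^{\inf}(X)$ of a complex $C(X)$ of \emph{infinitesimal chains}. This complex is characterized by
\begin{equation}\label{chains}
\RHom_k(C(X),M)=\Tot_q R\Gamma\big(X^{q+1},(\cO\otimes_kM)^{\wedge}_{\Delta}\big),\qquad M\in D(k),
\end{equation}
where the right side is the \v Cech-Alexander complex, formed with derived completions along the diagonals. The constant function $1$ defines $\int_X:C(X)\rar k$.

For noetherian $k$ the dual of $C(X)$ is Grothendieck's infinitesimal cohomology ([Gro], [Ji]). For $k=\compl$ this is the singular cohomology of $X(\compl)$, even if $X$ is singular [Bh]. For $X$ smooth over an algebraically closed field of characteristic $p$ it is $H^\bullet_{\text{\'et}}(X,\mathbb F_p)\otimes k$ [Og].

\begin{thm}
Let $X$ be a proper scheme over a commutative ring $k$, satisfying \eqref{hyp}. Give $C(X)$ the trivial circle action. For every perfect complex $\cale$ there is an $S^1$-equivariant map $\beta_\cale:\widehat{\HH}(\difdt(\cale))\rar C(X)$, compatible with inclusions of direct summands, with the following properties.
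\begin{enumerate}
\item[(i)] $\tr_\cale=\int_X\circ\,\beta_\cale\circ\vartheta_\cale$ as $S^1$-equivariant maps.
\item[(ii)] If the support of $\cale$ is $X$, then $\beta_\cale$ is a quasi-isomorphism.
\item[(iii)] If $\cale$ generates the derived category of $X$, then $\vartheta_\cale$ is a quasi-isomorphism as well.
\end{enumerate}
\end{thm}

A perfect generator $\mathcal G$ always exists. For $X\subset\mathbb P^N_k$ one can take the vector bundle $\bigoplus_{i=0}^N\cO(i)$. Then $\cale\oplus\mathcal G$ is a generator for every $\cale$.

\begin{cor}
The map $\int_X$ is the only $k$-linear map $I:H_0^{\inf}(X)\rar k$ such that $\tr_\cale=I\circ\beta_\cale\circ\vartheta_\cale$ for all $\cale$. If $X$ is smooth of relative dimension $n$ with geometrically connected fibres, there is a natural isomorphism $H_0^{\inf}(X)\simeq H^n(X,\Omega^n_{X/k})$, under which $\int_X$ is Grothendieck's trace isomorphism.
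\end{cor}

The action on $R\Gamma(X,\cale)$ also gives functionals $\tr_{\cale,2i}:\HC_{2i}(\diffdt(\cale))\rar\HC_{2i}(k)=k$. The next result is the counterpart of Theorem 3 of [Ram1].

\begin{thm}
In the situation of Theorem 1, $\beta_\cale$ induces maps
$$\widehat{\HC}_j(\difdt(\cale))\rar H^{\inf}_j(X)\oplus H^{\inf}_{j-2}(X)\oplus\cdots,$$
which are bijective if the support of $\cale$ is $X$. For every $\cale$, the functional $\tr_{\cale,2i}$ is the pullback of the functional that equals $\int_X$ on $H_0^{\inf}(X)$ and vanishes on the other summands. No other functional has this property for all $\cale$.
\end{thm}

The uncompleted Hochschild homology of $\diffdt(\cale)$ is left undetermined in [FLS, \S3.1]. Theorem 1 computes it for generators. Our last theorem shows that the algebraicity of $X$ is essential for this. For a bounded coherent complex $\cale$ on a compact complex manifold, Section 5 defines
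$$\theta_\cale:\HH_j(\diffdt(\cale))\rar H^{2n-j}(X,\compl),$$
which is $\beta_\cale\circ\vartheta_\cale$ for a vector bundle. Let $\cD=\dif(\cO_X)$, and let $\thick(P)$ be the smallest triangulated subcategory that contains $P$ and is closed under summands.

\begin{thm}
Let $X$ be a connected compact complex manifold of dimension $n\geq1$, and let $\cale\in D^b_{\rm coh}(X)$.
\begin{enumerate}
\item[(i)] $\tr_\cale=\int_X\circ\,\theta_\cale$ on $\HH_0(\diffdt(\cale))$. No other functional on $H^{2n}(X,\compl)$ has this property for all $\cale$.
\item[(ii)] The following are equivalent.
\begin{enumerate}
\item[(a)] $\theta_\cale$ is bijective in every degree.
\item[(b)] $\theta_\cale$ is nonzero in degree $2n$.
\item[(c)] $\cD\otimes_\cO\mathcal F\in\thick(\cD\otimes_\cO\cale^\vee)$ for every coherent sheaf $\mathcal F$.
\end{enumerate}
\item[(iii)] Some $\cale$ satisfies these conditions if and only if $X$ is Moishezon.
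\end{enumerate}
\end{thm}

Part (i) is included so that the original setting is covered. The new content of Theorem 3 is in (ii) and (iii).

The closest earlier result to Theorem 1 is due to Ben-Zvi and Nadler [BZN]. Over a field of characteristic zero they identify the Hochschild homology of the category of $\cD$-modules with Borel-Moore chains, and proper direct image with integration. For such fields Theorem 1 is essentially a translation of their result, and our use of categorical traces follows theirs. Wodzicki [Wo] computed the Hochschild homology of differential operators on smooth affine varieties in characteristic $p$. The category and the derived operators of Section 3 come from [GR] and from Jiang [Ji], who works over a noetherian base; we prove the properties that we need. The idea of comparing $\cale$ with $\cale\oplus\mathcal G$ is from [Ram1].

In Theorem 3, the proof of (i) uses the kernel of the identity as in [S-S]. The implication (b)$\Rightarrow$(c) is modelled on Abouzaid's generation criterion [Ab]. Part (iii) is an analogue for differential operators of the algebraization theorem of To\"en and Vaqui\'e [TV].

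\subsection{Outline of this note}

Section 2 recalls facts about traces and proves an abstract integral formula (Proposition 1). Section 3 checks its hypotheses for stratified complexes on $X$ and relates these to differential operators. Section 4 proves Theorems 1 and 2. Section 5, which does not depend on Sections 3 and 4, proves Theorem 3. It also shows that a single bundle with $\chi(\cale)=0$ often fails to determine the integral.

\medskip
\textbf{Note:} Derived categories are regarded as stable $\infty$-categories. Functors, tensor products and products of schemes are derived. For $X$ flat over $k$, the derived power $X^q$ is the usual one. Hochschild and cyclic homology are indexed homologically, so our $\HH_j$ is $\HH_{-j}$ in [Ram1].

\section{Basic results about Hochschild homology}

\subsection{Recollections on traces}

Let $\mathrm{Pr}_k$ be the symmetric monoidal $(\infty,2)$-category of presentable stable $k$-linear categories and colimit preserving $k$-linear functors. Its unit is $D(k)$. A left adjoint of such a functor is again $k$-linear. For a commutative algebra $\cS$ in $\mathrm{Pr}_k$, let $\mathrm{Pr}_\cS$ be the $(\infty,2)$-category of $\cS$-modules. We use the following facts; see [HSS] for the first two and [HSS], [Ke] for the third.

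\medskip
{\it Fact 1:} An endomorphism $\Phi$ of a dualizable object $\mathcal A$ of $\mathrm{Pr}_\cS$ has a trace $\Tr(\Phi)\in\cS$, functorial in $\Phi$. There are natural isomorphisms $\Tr(\Phi\Psi)\simeq\Tr(\Psi\Phi)$. The object $\HH(\mathcal A)=\Tr(\id)$ has a circle action, which is trivial for $\mathcal A=\cS$.

\medskip
{\it Fact 2:} If a morphism $f:\mathcal A\rar\mathcal B$ of dualizable objects has a right adjoint $f^R$ in $\mathrm{Pr}_\cS$, then
$$\HH(f):\Tr(\id)\rar\Tr(f^Rf)\simeq\Tr(ff^R)\rar\Tr(\id)$$
is canonically $S^1$-equivariant. This is compatible with composition and with the base change $\mathrm{Pr}_k\rar\mathrm{Pr}_\cS$.

\medskip
{\it Fact 3:} A compactly generated $\mathcal A\in\mathrm{Pr}_k$ has dual $\mathrm{Ind}(\mathcal A^{c,\op})$, where $\mathcal A^c$ denotes the compact objects. Then $\HH(\mathcal A)$ is the Hochschild complex of the dg-category $\mathcal A^c$, and its homotopy $S^1$-orbits compute cyclic homology. The Hochschild complex is Morita invariant. It sends sequences of dg-categories that are exact up to direct summands to exact triangles.

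\medskip
{\it Definition 1:} If a dg-algebra $A$ acts on a perfect complex $V$ of $k$-modules, its \emph{trace} is the induced map $\HH(A)\rar\HH(D(k)^c)=k$.

\medskip
For $\diffdt(\cale)$ acting on the Dolbeault complex of $\cale$, this is the class of the cocycle of [FLS]. Indeed, that cocycle is the pullback of the supertrace along an $A_\infty$-morphism $\diffdt(\cale)\rar\mathrm{End}\,H^\bullet(X,\cale)$. This morphism is the transfer of the module structure to cohomology [FLS, \S2.1], and quasi-isomorphic modules have the same trace.

\subsection{An abstract integral formula}

Let $\cS$ be a commutative algebra in $\mathrm{Pr}_k$, with unit $u:D(k)\rar\cS$, unit object $\one=u(k)$ and multiplication $m:\cS\otimes\cS\rar\cS$. We write $K\cdot N$ for the tensor product of two objects of $\cS\otimes\cS$.

\begin{prop}
Suppose that $u$ has a left adjoint $\lambda$, and that $m$ has a fully faithful left adjoint $\delta$ in $\mathrm{Pr}_{\cS\otimes\cS}$. Then $\cS$ is self-dual, with evaluation $\lambda m$. Give $\lambda(\one)$ the trivial circle action. There is an $S^1$-equivariant isomorphism
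$$\gamma:\lambda(\one)\rar\HH(\cS)$$
such that $\HH(\lambda)\circ\gamma$ is, equivariantly, the counit $\lambda u(k)\rar k$.
\end{prop}

\begin{proof}
{\it Part 1: Duality.} Put $e=\delta(\one)$, $g=\lambda\otimes\id$ and $g'=\id\otimes\lambda$. Passing to left adjoints in $m(u\otimes\id)=\id=m(\id\otimes u)$ gives
$$g\delta\simeq\id\simeq g'\delta .$$
By linearity, the counit $\delta m(N)\rar N$ is the product of $N$ with the counit $e\rar\one\boxtimes\one$. In particular $\delta(M)=e\cdot(M\boxtimes\one)=e\cdot(\one\boxtimes M)$. The two displayed isomorphisms are therefore the triangle identities for a duality with coevaluation $e$ and evaluation $\lambda m$. Under this duality $K\in\cS\otimes\cS$ corresponds to the functor
$$\Phi_K(M)=g\big(K\cdot(M\boxtimes\one)\big),\qquad\text{and}\qquad\Tr(\Phi_K)=\lambda m(K).$$

{\it Part 2: Computing $\HH(\cS)$ without the circle action.} The map $e\rar\one\boxtimes\one$ gives
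$$\zeta:\id=\Phi_e\rar\Phi_{\one\boxtimes\one}=u\lambda .$$
Since $\delta$ is fully faithful, $m(e)\rar\one$ is invertible. Hence so is $\Tr(\zeta)$.

The map $\lambda M\rar\lambda M$ adjoint to $\zeta_M$ is obtained by applying $\lambda$ to the composite of counits
$$g'\delta\,m(\id\otimes u)M\rar g'(\id\otimes u)M\rar M;$$
here we use $\lambda g=\lambda g'$. This composite is the counit of an adjunction whose right adjoint is the identity, so it is invertible. Thus $\zeta$ differs from the unit $\id\rar u\lambda$ by an automorphism of $\lambda$. It follows that the unit induces an isomorphism
$$\kappa:\HH(\cS)\rar\Tr(u\lambda)\simeq\lambda u(k)=\lambda(\one).$$

{\it Part 3: The equivariant map.} Regard $\cS\otimes\cS$ as an $\cS$-module through the second factor. It is the base change of $\cS\in\mathrm{Pr}_k$, so its Hochschild homology in $\mathrm{Pr}_\cS$ is $u\HH(\cS)$. Fact 2 gives an equivariant map
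$$\HH(\delta):\one\rar u\HH(\cS).$$
Let $\gamma$ be the adjoint map. Since $g\delta\simeq\id$ and $\HH(g)=u\HH(\lambda)$, the map $\HH(\lambda)\circ\gamma$ is adjoint to $\id_\one$. So it is the counit.

It remains to show that $\kappa\gamma$ is invertible. It is adjoint to $u(\kappa)\circ\HH(\delta)$. Here $u(\kappa)$ is the map $\Tr(\id)\rar\Tr(g^Rg)\simeq gg^R(\one)$. By naturality of the cyclic isomorphisms, $u(\kappa)\circ\HH(\delta)$ is the composite
$$\one\rar\Tr(mg^Rg\delta)\simeq g\delta mg^R(\one)\rar gg^R(\one).$$
The first arrow is induced by the unit for the equivalence $g\delta$, so it is invertible. The last is induced by the counit $\delta m\rar\id$, so it is $\zeta_\one$. We saw in Part 2 that the map adjoint to $\zeta_\one$ is invertible.
\end{proof}

\section{Stratified complexes and differential operators}

In Sections 3 and 4, $p:X\rar\operatorname{Spec}k$ is proper and satisfies \eqref{hyp}. Open subsets are quasi-compact.

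\subsection{The category $\cS(U)$}

For a quasi-compact separated derived $k$-scheme $Y$, let $\Q(Y)$ be its quasi-coherent derived category. Its compact objects are the perfect complexes, they generate it, and $\Q(Y\times Y')=\Q(Y)\otimes\Q(Y')$ [BFN].

For a closed subset $Z$ with quasi-compact complement, let $\Q_Z(Y)$ consist of the complexes supported on $Z$. It is unchanged if $Y$ is replaced by an open neighbourhood of $Z$. The local cohomology functor $\Gamma_Z=\Gamma_Z\cO\otimes-$ identifies $\Q_Z(Y)$ with a symmetric monoidal quotient of $\Q(Y)$. For an ordinary scheme $Y$, the category $\Q_Z(Y)$ is generated by one perfect complex [Rou, Theorem 6.8]. This gives the generator $\mathcal G$ of the introduction.

\medskip
{\it Definition 2:} For $U\subset X$ open put $\cS^q(U)=\Q_\Delta(U^{q+1})$, where $\Delta$ is the small diagonal. The functors $\Gamma_\Delta a^*$, for the simplicial maps $a$ between powers of $U$, make $\cS^\bullet(U)$ a cosimplicial commutative algebra in $\mathrm{Pr}_k$. The category of \emph{stratified complexes} is $\cS(U)=\Tot\cS^\bullet(U)$. We write $\cS=\cS(X)$.

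\medskip
The forgetful functor $o:\cS(U)\rar\Q(U)$ is conservative and preserves colimits. Since $\cS^q(U)=\Q_\Delta(U\times X^q)$, the assignment $U\mapsto\cS(U)$ is a Zariski sheaf of categories.

By \eqref{hyp}, $p^*$ has a left adjoint $p_\natural$. On a perfect complex it is given by $p_\natural F=R\Gamma(X,F^\vee)^\vee$.

\begin{lem}
The functor $o$ has a left adjoint $\ind$, which commutes with restriction to open subsets. Let $\pi_0,\pi_1:U^2\rar U$ be the projections. Then $\Gamma_\Delta\pi_1^*$ has a left adjoint $\pi_{1\natural}$, and the canonical map $\pi_{1\natural}\Gamma_\Delta\pi_0^*\rar o\circ\ind$ is an isomorphism.
\end{lem}

\begin{proof}
Identify $\cS^{q+1}(U)$ with $\Q_\Delta(X\times U^{q+1})$, and let $\pi:X\times U^{q+1}\rar U^{q+1}$ be the projection. The functor $\pi^*=p^*\otimes\id$ has the left adjoint $\pi_\natural=p_\natural\otimes\id$. This adjoint is $\Q(U^{q+1})$-linear and commutes with base change. By linearity it carries $\cS^{q+1}(U)$ into $\cS^q(U)$. So it is left adjoint to the coface $d^0=\Gamma_\Delta\pi^*$.

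Let $a:U^{r+1}\rar U^{q+1}$ be a simplicial map. In $X\times U^{r+1}$ the diagonal is $(1\times a)^{-1}\Delta\cap\pi^{-1}\Delta$. For $M\in\cS^{q+1}(U)$ we therefore have
$$\pi_\natural\Gamma_\Delta(1\times a)^*M=\pi_\natural\big(\pi^*\Gamma_\Delta\cO\otimes(1\times a)^*M\big)\simeq\Gamma_\Delta a^*\pi_\natural M .$$
Thus the left adjoints of the cofaces $d^0$ commute with all cosimplicial maps. This is the hypothesis of [Lu, Theorem 4.7.5.2], whose conclusion is the existence of $\ind$ and the formula for $o\circ\ind$. That formula commutes with restriction by base change. Since $o$ is conservative, so does $\ind$.
\end{proof}

In particular, $\ind$ takes compact generators of $\Q(U)$ to compact generators of $\cS(U)$.

\begin{lem}
The category $\cS$ satisfies the hypotheses of Proposition 1, and $\lambda\circ\ind=p_\natural$.
\end{lem}

\begin{proof}
The functor $o\circ u=p^*$ preserves limits, and $o$ is conservative and preserves limits. So $u$ preserves limits and has a left adjoint $\lambda$. Then $\lambda\circ\ind$ is left adjoint to $p^*$.

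The limit defining $\cS$ can be computed using only the cofaces. By the proof of Lemma 1 and symmetry, all cofaces have left adjoints. Hence $\cS$ is also the colimit in $\mathrm{Pr}_k$ along these left adjoints. Tensor products preserve colimits and adjunctions, so $\cS\otimes\mathcal B=\Tot(\cS^\bullet\otimes\mathcal B)$ for every $\mathcal B\in\mathrm{Pr}_k$. Therefore
$$\cS\otimes\cS=\Tot_{q,r}\Q_{\Delta\times\Delta}(X^{q+1}\times X^{r+1}).$$

Let $e^{q,r}$ be the local cohomology of $\cO$ along the small diagonal of $X^{q+r+2}$. It maps to the unit object of the $(q,r)$ term, and this map becomes invertible after tensoring with $e^{q,r}$. The transition functors preserve these idempotent objects. Indeed, the preimage of the small diagonal meets $\Delta\times\Delta$ exactly in the small diagonal. We obtain an idempotent $e\rar\one\boxtimes\one$ in $\cS\otimes\cS$. Multiplication by $e$ is a linear right adjoint to the inclusion of the ideal
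$$\mathcal J=e\cdot(\cS\otimes\cS)=\Tot_{q,r}\cS^{q+1+r}.$$

For fixed $q$ the coaugmented cosimplicial object $\cS^q\rar\cS^{q+1+\bullet}$ is split, as it is for any cosimplicial object. It is therefore a limit diagram. So $M\mapsto e\cdot(M\boxtimes\one)$ is an equivalence $\cS\rar\mathcal J$.

The map $m(e)\rar\one$ is invertible, because $o$ turns it into the restriction of $\Gamma_\Delta\cO_{X^2}\rar\cO_{X^2}$ to the diagonal. Hence $m(N)=m(e\cdot N)$, and $m|_{\mathcal J}$ is inverse to the equivalence just found. The composite $\cS\simeq\mathcal J\subset\cS\otimes\cS$ is the required functor $\delta$.
\end{proof}

{\it Definition 3:} Put $C(X)=\lambda(\one)$, and let $\int_X:C(X)\rar k$ be the counit.

\medskip
We have $\RHom_k(C(X),M)=\RHom_\cS(\one,uM)=\Tot_q\RHom(\Gamma_\Delta\cO_{X^{q+1}},\cO\otimes M)$. This is \eqref{chains}.

\subsection{The dg-algebra $\diffdt(\cale)$}

{\it Definition 4:} For a perfect complex $\cale$ let $P_\cale=\ind(\cale^\vee)\in\cS^c$. Put
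$$\difdt(\cale)(U)=\REnd_{\cS(U)}(P_\cale|_U)^{\op},\qquad\diffdt(\cale)=\difdt(\cale)(X).$$
The first algebra acts on $\RHom(P_\cale|_U,\one)=R\Gamma(U,\cale)$. For $U=X$, the trace of this action is $\tr_\cale$.

\begin{lem}
Let $\cale$ be a vector bundle and $U$ affine. Then $\difdt(\cale)(U)$ has no negative cohomology. Its action on $\cale(U)$ identifies its $H^0$ with Grothendieck's ring $\dif(\cale)(U)$. If $U$ is smooth over $k$, the other cohomology groups vanish.
\end{lem}

\begin{proof}
The bundle $\cale|_U$ is a summand of a trivial one, so we may take $\cale=\cO$. Let $U=\operatorname{Spec}R$ and $R^e=R\otimes_kR$. Let $L$ be the $R^e$-module $\RHom_k(R,R)=\RHom_R(R^e,R)$, where $R$ acts on $R^e$ through $\pi_1$.

Let $K$ be a perfect $R^e$-module supported on $\Delta$. Then
$$\RHom_R(\pi_{1\natural}K,M)=\RHom_{R^e}(K,\pi_1^*M)=K^\vee\otimes_RM .$$
So $K^\vee$ is perfect over $R$, and $\pi_{1\natural}K=\RHom_R(K^\vee,R)=K\otimes_{R^e}L$. Passing to colimits and using Lemma 1, we get an isomorphism of bimodules
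$$\difdt(\cO)(U)=o\ind(R)=\Gamma_\Delta L .$$

Now act on the section $1\in R=o(\one)$. This is the map obtained by applying $o$ to $\ind(R)\rar\one$. Under Lemma 1 it becomes the counit $\pi_{1\natural}\Gamma_\Delta\pi_1^*R\rar R$. By the formula for $\pi_{1\natural}$, this counit is the canonical map $\Gamma_\Delta L\rar L$ followed by evaluation at $1$. A bimodule map to $L=\RHom_R(R^e,R)$ is determined by its composite with evaluation at $1$. Hence the action map is the canonical map $\Gamma_\Delta L\rar L$.

Both $L$ and $\Gamma_\Delta L$ lie in cohomological degrees $\geq0$. The group $H^0(\Gamma_\Delta L)$ consists of the elements of $\Hom_k(R,R)$ killed by a power of the ideal $I$ of the diagonal. These are, by definition, the differential operators. If $R$ is smooth, $I$ is a regular ideal and the $R$-modules $R^e/I^j$ are projective. Then $\Gamma_\Delta L=\varinjlim_j\RHom_R(R^e/I^j,R)$ lies in degree $0$.
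\end{proof}

By truncation we obtain a map of sheaves of dg-algebras $\dif(\cale)\rar\difdt(\cale)$, compatible with the actions on $\cale$. Thus Theorem 1(i) applies to ordinary differential operators on singular schemes as well.

\section{The completed Hochschild homology and the homology of $X$}

\subsection{A Mayer-Vietoris lemma}

Call a presheaf of complexes on $X$ a sheaf if it vanishes on $\emptyset$ and has the Mayer-Vietoris property.

\medskip
{\it Definition 5:} $\widehat{\HH}(\difdt(\cale))$ is the complex of global sections of the sheaf associated with $U\mapsto\HH(\difdt(\cale)(U))$. The map $\vartheta_\cale$ is the sheafification map. The complex $\widehat{\HC}$ is defined in the same way.

\medskip
If $X$ is noetherian of finite dimension, this is the hypercohomology of the sheafified Hochschild complex. It is the algebraic form of the definition in [Ram1].

\begin{lem}
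The presheaf $\cH(U)=\HH(\cS(U)^{c,\op})$ is a sheaf.
\end{lem}

\begin{proof}
Let $j:U'\subset U$ have complement $Z$. Restriction $j^*:\cS(U)\rar\cS(U')$ commutes with $\ind$. So it preserves compact objects, and its right adjoint $j_*$ commutes with $o$. It follows that $j^*j_*\simeq\id$.

The kernel of $j^*$ consists of the $N$ with $o(N)\in\Q_Z(U)$. It is generated by the compact object $\ind(K)$, where $K$ is a perfect generator of $\Q_Z(U)$. Hence the sequence
$$(\ker j^*)^c\rar\cS(U)^c\rar\cS(U')^c$$
is exact up to summands. By Fact 3, the fibre of $\cH(U)\rar\cH(U')$ is $\HH((\ker j^*)^{c,\op})$.

Let $U=U_1\cup U_2$. Since $\cS(-)$ is a sheaf, restriction identifies the kernel of $\cS(U)\rar\cS(U_1)$ with that of $\cS(U_2)\rar\cS(U_1\cap U_2)$. So the Mayer-Vietoris square for $\cH$ is cartesian.
\end{proof}

\subsection{Proof of Theorem 1}

\begin{proof}[Proof of Theorem 1]
By Lemma 2, Proposition 1 applies to $\cS$. The self-duality gives an equivalence $\mathbb D:\cS^{c,\op}\rar\cS^c$ such that $\lambda(\mathbb DP\otimes N)=\RHom(P,N)$. In particular
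\begin{equation}\label{dual}
\lambda\circ\mathbb D=\RHom(-,\one).
\end{equation}

The algebra $\difdt(\cale)(U)$ is the full subcategory of $\cS(U)^{c,\op}$ on the object $P_\cale|_U$. This gives a map of presheaves
\begin{equation}\label{pre}
\HH(\difdt(\cale)(U))\rar\cH(U).
\end{equation}
By Lemma 4 it factors through the associated sheaf. Define $\beta_\cale$ as the composite
$$\widehat{\HH}(\difdt(\cale))\rar\cH(X)\xrightarrow{\ \mathbb D\ }\HH(\cS)\xrightarrow{\ \gamma^{-1}\ }C(X).$$
It is equivariant. It is compatible with summands because $P_\cale$ is a summand of $P_{\cale\oplus\mathcal F}$.

By Proposition 1, $\int_X\circ\,\gamma^{-1}=\HH(\lambda)$. So by \eqref{dual}, the map $\int_X\circ\,\beta_\cale\circ\vartheta_\cale$ is induced by the action of $\diffdt(\cale)$ on $\RHom(P_\cale,\one)=R\Gamma(X,\cale)$. This proves (i).

Suppose that $\cale$ has full support and $U$ is affine. Then $\cale|_U$ generates $\Q(U)$ [Th], so $P_\cale|_U$ generates $\cS(U)$. By Morita invariance \eqref{pre} is invertible on affine open sets. Since $X$ has a finite affine cover with affine intersections, (ii) follows.

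If $\cale$ generates $\Q(X)$, then it has full support, and \eqref{pre} is invertible for $U=X$ too. So $\beta_\cale$ and $\beta_\cale\circ\vartheta_\cale$ are both invertible. This proves (iii).
\end{proof}

\begin{proof}[Proof of Corollary 1]
Uniqueness follows by taking $\cale=\mathcal G$.

Let $X$ be smooth with geometrically connected fibres. Apply $\lambda$ to $\ind(\cO)\rar\one$. This gives a map
$$R\Gamma(X,\Omega^n_{X/k})[n]\simeq R\Gamma(X,\cO)^\vee=p_\natural\cO\rar C(X).$$
Its composite with $\int_X$ is the counit $p_\natural p^*k\rar k$. This is dual to $k\rar R\Gamma(X,\cO)$, so it is Grothendieck's trace, which is an isomorphism $H^n(X,\Omega^n_{X/k})\rar k$.

It remains to show that $\int_X:H_0^{\inf}(X)\rar k$ is bijective. Let $M$ be an injective $k$-module. The infinitesimal neighbourhoods of the diagonals are flat over $k$. So every term on the right of \eqref{chains} lies in cohomological degrees $\geq0$. Hence $\Hom_k(H_0^{\inf}(X),M)$ embeds in $H^0(X,\cO\otimes M)=M$. Composing this embedding with the map $M\rar\Hom_k(H_0^{\inf}(X),M)$ given by $\int_X$ yields the identity of $M$. Thus $\int_X$ induces a bijection on homomorphisms into every injective module, and so it is bijective.
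\end{proof}

\textbf{Example.} Let $X=\mathbb P^n_{\mathbb Z}$ and $\cale=\bigoplus_{i=0}^n\cO(i)$. By the proof of Lemma 2, $\cS$ commutes with base change in $k$, and hence so does $C(X)$. By the theorem of Ogus quoted in the introduction, the fibre of $\int_X$ vanishes modulo every prime. So its homology groups are $\mathbb Q$-vector spaces, and they can be computed over $\compl$. We find that
$$\HH_0(\diffdt(\cale))=\mathbb Z,\qquad\HH_{2i}(\diffdt(\cale))=\mathbb Q\quad(1\leq i\leq n),$$
and that all other groups vanish. The first isomorphism is $\tr_\cale$.

\subsection{Proof of Theorem 2}

\begin{proof}
Homotopy orbits preserve Mayer-Vietoris squares, so they commute with sheafification. Thus $\widehat{\HC}=\widehat{\HH}_{hS^1}$. For a complex $M$ with trivial action we have, naturally in $M$,
$$M_{hS^1}=M\otimes C_\bullet(BS^1)=\bigoplus_{l\geq0}M[2l].$$
Hence $\int_X:C(X)\rar k$ induces $\bigoplus_l\int_X[2l]$ on orbits. In degree $2i$ this is $\int_X$ on the summand $H_0^{\inf}(X)$, and it is zero on the others. Now take orbits in Theorem 1. Uniqueness again follows from the case $\cale=\mathcal G$.
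\end{proof}

\section{Compact complex manifolds}

\subsection{Preliminaries}

Let $X$ and $\cale$ be as in Theorem 3. We work in unbounded derived categories of all sheaves of modules. On a compact manifold $R\Gamma$ commutes with direct sums, so perfect complexes are compact objects. Put
$$P=\cD\otimes_\cO\cale^\vee,\qquad P^*=\cale\otimes_\cO\cD,\qquad A=\diffdt(\cale)=\REnd_\cD(P)^{\op}.$$
For a vector bundle, $A$ is quasi-isomorphic to the Dolbeault algebra of the introduction. It acts on $V=\RHom_\cD(P,\cO)=R\Gamma(X,\cale)$.

On $X\times X$ consider the analytic external products $\cD^e=\cD\boxtimes\cD^{\op}$ and $W=P\boxtimes P^*$. Regard $\cD$ as a $\cD^e$-module supported on the diagonal. For a left $\cD^e$-module $N$ put
$$h(N)=R\Gamma(X\times X,\cD\otimes_{\cD^e}N).$$
We use three standard properties of the diagonal module; see [Ka]. Here $\omega=\Omega^n_X$.
\begin{enumerate}
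\item[(D1)] It has a finite Spencer resolution by the modules $\cD^e\otimes_\cO\Delta_*\Lambda^iT_X$.
\item[(D2)] It is self-dual, so that $h(N)\simeq\RHom_{\cD^e}(\cD,N)[2n]$. Its derived sheaf of endomorphisms is $\compl_\Delta$.
\item[(D3)] It is the algebraic local cohomology of $(\omega\boxtimes\cO)[n]$ along the diagonal.
\end{enumerate}

The order filtration reduces the K\"unneth formula for induced modules to the one for coherent sheaves. We obtain
$$\REnd(W)^{\op}=A^e:=A\otimes A^{\op},\qquad\RHom(W,\cD)=A=h(W).$$
Consider the evaluation map
$$\epsilon:K=W\otimes_{A^e}A\rar\cD .$$
Since $W$ is compact, $\RHom(W,\epsilon)$ is invertible. Also $h(K)=A\otimes_{A^e}A=\HH(A)$.

\medskip
{\it Definition 6:} $\theta_\cale$ is the map $h(\epsilon):\HH(A)\rar h(\cD)\simeq R\Gamma(X,\compl)[2n]$.

\medskip
This map is compatible with inclusions of summands. For a nonzero vector bundle, one can compute $h(\cD)$ with the completed bar resolution of $\dif(\cale)$. This gives the completed Hochschild complex, and $h(\epsilon)$ becomes $\vartheta_\cale$. The last isomorphism in Definition 6 is local, and is fixed up to a constant depending only on $n$. We normalize it as in [FLS] and [EnFe], so that $\int\theta_\cO[\id]=1$ on $\mathbb P^n$.

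\subsection{A criterion for algebraicity}

By a \emph{family} we mean an irreducible smooth projective variety $B$ with an object $\cK\in D^b_{\rm coh}(B\times X)$. Its \emph{members} are the derived fibres $\cK_b$, for $b\in B$.

\begin{lem}
Let $\mathcal T\subset D^b_{\rm coh}(X)$ be the triangulated subcategory generated by countably many objects. There is a countable set of families such that each object of $\mathcal T$ is a member of one of them.
\end{lem}

\begin{proof}
It suffices to show that the cones of all maps from members of one family to members of another lie in finitely many families. Passing to the product of the bases, we need only treat maps $\cK_b\rar\cK'_b$ for two families over one base $B$. We use induction on $\dim B$.

By Grauert's theorem, the direct image $F$ of $R\mathcal Hom(\cK,\cK')$ on $B$ is perfect. Its fibre at $b$ is $\RHom(\cK_b,\cK'_b)$. Let $B^\circ$ be a dense Zariski open set on which the cohomology sheaves of $F$ are locally free. By Serre's theorems, for large $l$ the finite dimensional space $L=H^0(B,F(l))$ generates $\cH^0(F)(l)$. So $L$ surjects onto $\Hom(\cK_b,\cK'_b)$ for all $b\in B^\circ$.

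Over $B\times\mathbb P(L\oplus\compl)$ there is a tautological map $\cK(-l,-1)\rar\cK'$. Its cone is a family containing all the required cones with $b\in B^\circ$. For the remaining $b$, apply the induction hypothesis to resolutions of the components of $B\setminus B^\circ$.
\end{proof}

\begin{prop}
If $\cD\otimes_\cO\compl_x\in\thick(P)$ for every $x\in X$, then $X$ is Moishezon.
\end{prop}

\begin{proof}
Say that a complex $M$ \emph{detects} $x$ if the skyscraper sheaf $\compl_x$ embeds in $\cH^0(M)$. A bounded coherent complex detects only finitely many points.

\medskip
{\it Step 1.} Let $\mathcal T$ be the triangulated category generated by the coherent complexes $\cD^{\leq l}\otimes_\cO\cale^\vee$, for $l\geq0$. As a complex of $\cO$-modules, $P$ is their colimit. So $\cD\otimes_\cO\compl_x$ lies in the localizing subcategory of $D(\cO_X)$ generated by $\mathcal T$. Since $\mathcal T$ consists of compact objects, $\cD\otimes_\cO\compl_x$ is a filtered colimit of objects of $\mathcal T$.

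The sheaf $\compl_x$ is compact too. Hence the inclusion $\compl_x\rar\cD\otimes_\cO\compl_x$ factors through an object of $\mathcal T$, and that object detects $x$. By Lemma 5, the members of countably many families detect all points of $X$.

\medskip
{\it Step 2.} Suppose that $X$ is not Moishezon. We claim that the points detected by members of one family $(B,\cK)$ lie in a proper analytic subset of $X$. By Baire's theorem this contradicts Step 1.

By generic flatness [Fr], the cohomology sheaves of $\cK$ are flat over a dense Zariski open set $B^\circ\subset B$. By induction on $\dim B$ we need only consider $b\in B^\circ$. For such $b$ we have $\cH^0(\cK_b)=\mathcal F_b$, where $\mathcal F=\cH^0(\cK)$.

By flatness, the projective dimension of $\mathcal F$ at $(b,x)$ equals that of $\mathcal F_b$ at $x$. By the Auslander-Buchsbaum formula it is at most $n$, with equality exactly when $\cK_b$ detects $x$. Let $Z\subset B\times X$ be the support of $\mathcal Ext^n(\mathcal F,\cO)$. Then the fibre of $Z$ over $b\in B^\circ$ is the finite set of points detected by $\cK_b$.

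An irreducible component of $Z$ meeting $B^\circ\times X$ is thus generically finite over a projective variety, and so it is Moishezon. A holomorphic image of a Moishezon variety is Moishezon [Ue, \S3]. Hence none of these finitely many components maps onto $X$, which proves the claim.
\end{proof}

\subsection{Proof of Theorem 3}

\begin{proof}
{\it Part 1: Proof of (i).} The formula for $\cale\oplus\mathcal F$ implies the formula for $\cale$. So we may assume that $\cale$ has a skyscraper sheaf $\compl_x$ and all the $\Omega^i_X$, $0\leq i\leq n$, as summands. The Spencer resolution of $\cO$ then shows that $\cO\in\thick(P)$. The functor $\RHom(P,-)$ is fully faithful on $\thick(P)$, so
\begin{equation}\label{scalar}
\Hom_{D(A^e)}(A,V\otimes V^\vee)=\Hom_{D(A)}(V,V)=\Hom_\cD(\cO,\cO)=\compl .
\end{equation}
Each element of this space induces a functional $\HH(A)\rar V^\vee\otimes_AV\rar\compl$. The action map spans the space and induces $\tr_\cale$.

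Put $h'(N)=R\Gamma(X\times X,(\omega\boxtimes\cO)[n]\otimes_{\cD^e}N)$. By (D3) there is a natural map $h\rar h'$. The cone of $\cD\rar(\omega\boxtimes\cO)[n]$ has zero derived restriction to the diagonal. So by (D1), $h(\cD)\rar h'(\cD)$ is invertible. Therefore $\int_X\circ\,\theta_\cale$ factors through $h(K)\rar h'(K)$.

By K\"unneth, $h'(W)=V\otimes V'$, where $V'$ is the right $A$-module $R\Gamma(X,\omega\otimes_\cD P)[n]$. Thus $h(K)\rar h'(K)=V'\otimes_AV$ is induced by a bimodule map $A\rar V\otimes V'$. A functional on $V'\otimes_AV$ is the same as a module map $V'\rar V^\vee$. Hence $\int_X\circ\,\theta_\cale$ is induced by an element of \eqref{scalar}, and so it equals $c\cdot\tr_\cale$ for some $c\in\compl$.

Evaluating on the projector onto $\compl_x$ gives $c=\int_X\theta_{\compl_x}[\id]$. The class $\theta_{\compl_x}[\id]$ comes from cohomology supported at $x$, and is computed in a coordinate ball. So $c$ depends only on $n$. On $\mathbb P^n$, evaluating on the projector onto $\cO$ gives $c=1$. Uniqueness holds because $H^{2n}(X,\compl)$ is one dimensional and $\tr_{\compl_x}[\id]=1$.

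\medskip
{\it Part 2: The diagonal.} Consider the condition
\begin{enumerate}
\item[(d)] $\cD$ lies in the localizing subcategory generated by $W$.
\end{enumerate}
If (d) holds, the cone of $\epsilon$ lies in that subcategory and is right orthogonal to $W$. So it vanishes, and (a) holds. Clearly (a) implies (b).

By (D2), condition (b) says that $\epsilon$ induces a nonzero map $\Hom(\cD,K)\rar\Hom(\cD,\cD)=\compl$. Then $\cD$ is a summand of $K$, which gives (d). Thus (a), (b) and (d) are equivalent.

Let $\mathcal F$ be coherent, and let $\mathrm{pr}_1,\mathrm{pr}_2$ be the projections of $X\times X$. The functor
$$N\mapsto R\mathrm{pr}_{1*}\big(N\otimes_{\mathrm{pr}_2^{-1}\cO}\mathrm{pr}_2^{-1}\mathcal F\big)$$
preserves direct sums. It takes $\cD$ to $\cD\otimes_\cO\mathcal F$, and it takes $W$ to $P\otimes_\compl R\Gamma(X,P^*\otimes_\cO\mathcal F)$. So (d) places $\cD\otimes_\cO\mathcal F$ in the localizing subcategory generated by $P$. Being compact, it lies in $\thick(P)$. Thus (d) implies (c). By Proposition 2, (c) implies that $X$ is Moishezon.

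\medskip
{\it Part 3: Moishezon manifolds.} Let $X$ be Moishezon. There is a modification $f:Y\rar X$ with $Y$ smooth and projective [Ue, \S3], and $Rf_*\cO_Y=\cO_X$. Let $\mathcal G$ be a perfect generator on the algebraic variety $Y$. Then $\mathcal G\boxtimes\mathcal G$ is a generator on $Y\times Y$, so $\cO_{\Delta_Y}\in\thick(\mathcal G\boxtimes\mathcal G)$.

Analytify and push forward along $f\times f$. With $G=Rf_*\mathcal G$ we get $\cO_{\Delta_X}\in\thick(G\boxtimes G)$. Hence $\Delta_*\Lambda^iT_X\in\thick((\Lambda^iT_X\otimes G)\boxtimes G)$. By (D1), condition (d) holds for
$$\cale_0=G\oplus\bigoplus_i(\Lambda^iT_X\otimes G)^\vee .$$

Finally, let $\cale$ satisfy (c). Then $X$ is Moishezon, and $\cD\otimes_\cO\cale_0^\vee\in\thick(P)$. Dually, $\cale_0\otimes_\cO\cD\in\thick(P^*)$. So (d) for $\cale_0$ implies (d) for $\cale$. This completes the proof of (ii) and (iii).
\end{proof}

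\subsection{A single bundle need not determine the integral}

\begin{prop}
Let $\cale$ be a vector bundle whose only global holomorphic differential operators are scalars. Then $\tr_\cale$ is nonzero on $\HH_0(\diffdt(\cale))$ if and only if $\chi(\cale)\neq0$.
\end{prop}

\begin{proof}
Let $A$ be the Dolbeault algebra, and let $L$ be a complement of $\bar\partial A^0$ in $A^1$. The subalgebra $A'=\compl\oplus L\oplus A^{\geq2}$ is quasi-isomorphic to $A$.

Let $\Pi$ be the harmonic projection, and let $H$ be $\bar\partial^*$ composed with the Green operator. The value of the cocycle of [FLS] on $a_0\otimes\cdots\otimes a_q$ is a signed sum of terms $\mathrm{str}(\Pi a_{i_0}Ha_{i_1}\cdots Ha_{i_q}\Pi)$, over certain permutations of the indices. We have $H^2=H\Pi=\Pi H=0$. So this value is zero if $q\geq1$ and some $a_i$ is a scalar.

The cocycle therefore descends to the normalized Hochschild complex of $A'$. There every chain of degree $0$ has $a_0\in\compl$. So its values are the multiples of $\mathrm{str}(\Pi)=\chi(\cale)$.
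\end{proof}

Remark 1: Proposition 3 applies to every stable bundle on a curve of genus at least $2$. Indeed, the symbol of an operator of order $l\geq1$ would be a nonzero map $\cale\otimes\omega^{\otimes l}\rar\cale$. For these bundles the hypothesis $\chi(\cale)\neq0$ of [FLS] is necessary if $\tr_\cale$ alone is to determine the integral. This is why Corollary 1 lets $\cale$ vary.

\medskip
Remark 2: We do not have a criterion for the nonvanishing of $\tr_\cale$ that covers every individual $\cale$. Also, Theorem 2 is proved here for schemes only, and not for non-algebraic complex manifolds.

\end{document}
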